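# A maximum-modulus proof of the Arestov–Mendelev theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arestov and Mendelev found the least possible measure of the set $\{|f|\ge1\}$ for real trigonometric polynomials $f$ with leading harmonic $y\cos nt$, and determined all extremal polynomials. We prove their theorem, including the equality cases, by applying the maximum modulus principle to two explicit functions. The same inequality gives the sharp trigonometric Remez bound in a few more lines.

## 1. The theorem and its known proofs

For a real trigonometric polynomial $f$ put
$$\mu(f)=\operatorname{mes}\{t\in[0,2\pi]:|f(t)|\ge1\}.$$
Let $T_n$ be the Chebyshev polynomial of the first kind.

**Theorem** (Arestov and Mendelev [4, Theorem 1]). *Let $n\ge1$ and $y>1$. If $f$ is a real trigonometric polynomial of order $n$ with leading harmonic $y\cos nt$, then*
$$\mu(f)\ge 4\arccos y^{-1/(2n)} .$$
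*The polynomials*
$$f_{n,l}(t)=(-1)^l\,T_n\!\Big(y^{1/n}\cos\big(t-\tfrac{\pi l}{n}\big)-y^{1/n}+1\Big),\qquad l=0,\dots,2n-1,$$
*have this leading harmonic, and equality holds for them and for no others.*

**Previous work.** As reported in [4], Mendelev and Plotnikov obtained the bound for large $y$ in 1998, and Mendelev announced the full result in 2000. The only published proof I know is the one in [4]. It has four stages:

1. Reduce to polynomials with real zeros and show that a minimizer exists.
2. Restate the problem in terms of lines crossing a lattice of strictly convex bodies in $\mathbb R^{2n}$.
3. Show by perturbation that, for a minimizer, $\{|f|\ge1\}$ consists of one arc and $2n-1$ points.
4. Invoke the solution by Maergoiz and Rybakova of a Chebyshev problem on an arc (see [7]).

The inequality can also be assembled from potential theory. For $E=\{e^{it}:|f(t)|\le1\}$, a trigonometric analogue of Schiefermayr's bound [9] gives $y\,(\operatorname{cap}E)^{2n}\le1$. Beurling's symmetrization theorem gives $\operatorname{cap}E\ge\sin(|E|/4)$; see [2, pp. 35–36] or [5, Lemma 2]. That route leaves the main difficulty inside Beurling's theorem, and the equality cases of both estimates still have to be analysed.

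**What is new.** The contribution of this note is the proof. Its only tools are the maximum modulus principle and the fact that a rational function of degree $k$ takes every value $k$ times. It needs none of the four stages above, and no capacity, Green function or symmetrization. The bound is the value at $z=0$ of one inequality, (4) below. The extremal polynomials come from the equality case of that same inequality.

**Sources of the ideas.** The square-root map in Step 1 is a classical device from the study of analytic capacity of linear sets [3, 8]; a real-line version appears in [6, §2.2]. Multiplying a polynomial by a power of such a map is the Bernstein–Walsh argument. By itself this loses a factor of 2. We recover the factor with a fraction that is, up to sign and notation, the one Agler and Young use for the symmetrized bidisc [1]. No result from these papers is assumed.

## 2. The proof

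We identify $t$ with $e^{it}$ when speaking of subsets of the unit circle. All arcs have positive length. For $0<\beta<\pi/2$ put
$$F_\beta(t)=T_n\Big(1-\frac{1-\cos t}{\sin^2\beta}\Big)=T_n\Big(1-\frac{2\sin^2(t/2)}{\sin^2\beta}\Big).$$
We have $T_n(x)=2^{n-1}x^n+\cdots$, and for real $x$, $|T_n(x)|\le1$ exactly when $|x|\le1$. Hence
$$F_\beta\ \text{ has leading harmonic }\ \frac{\cos nt}{\sin^{2n}\beta},\qquad \{|F_\beta|\le1\}\ \text{ is the arc }\ |t|\le2\beta. \tag{1}$$

We first prove a rotation-invariant form of the theorem.

**Proposition.** *Let $f$ be a real trigonometric polynomial of order $n\ge1$ with leading harmonic $y\cos(nt-\gamma)$, $y>0$. Suppose that $|f|\le1$ on a union $E$ of $k$ disjoint closed arcs of total length $4\beta$, where $0<\beta<\pi/2$. Then*
$$y\sin^{2n}\beta\le1 .$$
*Equality holds if and only if $E$ is a single arc and $f(t)=\pm F_\beta(t-\tau)$, where $\tau$ is its midpoint.*

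*Proof.* Let $\Omega=\widehat{\mathbb C}\setminus E$. This set is connected, because $E$ is not the whole circle. The maximum modulus principle says that if $g$ is holomorphic in $\Omega$ and $\limsup_{z\to E}|g(z)|\le1$, then $|g|\le1$ in $\Omega$. If moreover $|g|=1$ at some point of $\Omega$, then $g$ is constant.

**Step 1. A map from $\Omega$ to the disc.** Let the arcs be $[a_j,b_j]$, with $a_1<b_1<\dots<a_k<b_k<a_1+2\pi$. Consider the rational function of degree $k$
$$R(z)=e^{-2i\beta}\prod_{j=1}^k\frac{z-e^{ib_j}}{z-e^{ia_j}} .$$
Since $\sum_j(b_j-a_j)=4\beta$,
$$R(0)=e^{2i\beta},\qquad R(\infty)=e^{-2i\beta},\qquad R(e^{it})=\prod_{j=1}^k\frac{\sin\frac{t-b_j}2}{\sin\frac{t-a_j}2}.$$
On $(a_j,b_j)$ the $j$-th factor of the last product is negative and the others are positive. There is a pole at $a_j$ and a zero at $b_j$. So $R$ maps each of the $k$ arcs onto $[-\infty,0]$. As $R$ has degree $k$, it takes these values nowhere else.

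The principal root $\sqrt R$ is therefore holomorphic in $\Omega$ and has positive real part. Compose it with a Möbius map of the right half-plane onto the unit disc:
$$\varphi=\frac{\sqrt R-e^{-i\beta}}{\sqrt R+e^{i\beta}} .$$
As $z\to E$, the values of $\sqrt R$ approach $i\mathbb R\cup\{\infty\}$. Also, $\sqrt R$ equals $e^{i\beta}$ at $0$ and $e^{-i\beta}$ at $\infty$. Thus
$$|\varphi|<1\ \text{ in }\Omega,\qquad |\varphi(z)|\to1\ \text{ as }z\to E,\qquad |\varphi(0)|=\sin\beta,\qquad \varphi(\infty)=0. \tag{2}$$
The zeros of $\varphi$ are the solutions of $R=e^{-2i\beta}$. So there are exactly $k$ of them, counted with multiplicity.

**Step 2. The inequality.** Write $f(t)=e^{-int}P(e^{it})$, where $P$ is a polynomial of degree $2n$ with $|P(0)|=y/2$. For a constant $c$ with $|c|=1$, put
$$p=c\,P\,\varphi^{2n},\qquad \lambda=c\,z^n\varphi^{2n}.$$
Because $\varphi(\infty)=0$, both functions are holomorphic in $\Omega$, including at $\infty$, and $\lambda(0)=\lambda(\infty)=0$. Since $p=z^{-n}P\cdot\lambda$, every limit point of the pair $(p,\lambda)$ as $z\to E$ has the form
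$$(x\omega,\ \omega)\qquad\text{with }-1\le x\le1,\quad|\omega|=1. \tag{3}$$

By the maximum principle, $|p|\le1$. So for $0<r<1$ the function
$$\Phi_r=\frac{rp-\lambda^2}{1-rp}$$
is holomorphic in $\Omega$. By (3), its limit values at $E$ have the form
$$\frac{rx\omega-\omega^2}{1-rx\omega}=-\,\frac{\omega-rx}{\bar\omega-rx},$$
and these have modulus $1$. Hence $|\Phi_r|\le1$. Letting $r\to1$ gives
$$\boxed{\,|p-\lambda^2|\le|1-p|\quad\text{in }\Omega.\,} \tag{4}$$

Now choose $c$ so that $p(0)>0$. By (2), $p(0)=\frac y2\sin^{2n}\beta$. At $z=0$, inequality (4) reads $p(0)\le1-p(0)$, which is $y\sin^{2n}\beta\le1$.

**Step 3. Equality.** Suppose $p(0)=\frac12$. Then $|p|<1$ in $\Omega$, so $\Phi_1=(p-\lambda^2)/(1-p)$ is holomorphic there. We have $|\Phi_1|\le1$ by (4), and $\Phi_1(0)=1$. Hence $\Phi_1\equiv1$, that is,
$$2p=1+\lambda^2. \tag{5}$$

At every zero of $\varphi$ we have $\lambda=0$, and so $p=\frac12$. But $p=cP\varphi^{2n}$ would vanish at a finite zero of $\varphi$, and also at a multiple zero at $\infty$. So $\varphi$ has only one zero, and it is simple. By Step 1, $k=1$.

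On the arc complementary to $E$ we now have $0<|\lambda|<1$, and (5) reads
$$2f=\lambda+1/\lambda .$$
Since $f$ is real and $|\lambda|\neq1$, the function $\lambda=cz^n\varphi^{2n}$ is real on this arc. As $\varphi$ depends only on $E$, this determines $c$ up to sign, and hence $f$ up to sign. So for a given arc at most two polynomials give equality. By (1), the two polynomials $\pm F_\beta(t-\tau)$ do. ∎

**Proof of the Theorem.** Define $\beta_0\in(0,\pi/2)$ by $y\sin^{2n}\beta_0=1$, so that
$$4\arccos y^{-1/(2n)}=2\pi-4\beta_0 .$$
The set $\{|f|\le1\}$ is not the whole circle. Otherwise the Proposition, applied to arcs with $\beta\to\pi/2$, would give $y\le1$.

The set $\{|f|=1\}$ is finite. So deleting the isolated points of $\{|f|\le1\}$ leaves a finite union $E$ of disjoint closed arcs, of total length $4\beta<2\pi$, and $\mu(f)=2\pi-4\beta$. If $E$ is empty, the required inequality is strict. Otherwise the Proposition gives $\beta\le\beta_0$, which is the required inequality.

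By the Proposition and (1), equality holds exactly when $f(t)=\pm F_{\beta_0}(t-\tau)$ for some $\tau$. This polynomial has leading harmonic $\pm y\cos n(t-\tau)$. That equals $y\cos nt$ exactly when $\tau=\pi l/n$ for an integer $l$ and the sign is $(-1)^l$. Since $\sin^{-2}\beta_0=y^{1/n}$, these are the polynomials $f_{n,l}$. ∎

## 3. Two by-products

Nothing in this section is needed for the Theorem.

### Polynomials with zeros on the circle

The proof also covers half-integer orders $n=m/2$, that is, real functions $f(t)=e^{-imt/2}P(e^{it})$ with $\deg P=m$ and $y=2|P(0)|$. The maximum principle was applied only to expressions in
$$p=cP\varphi^m\qquad\text{and}\qquad\lambda^2=c^2z^m\varphi^{2m},$$
and these are single-valued. The function $\lambda$ itself is needed only near the circle, where a local branch of $z^{m/2}$ suffices. The role of $F_\beta$ is played by $T_m\big(\sin(t/2)/\sin\beta\big)$.

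Let $Q(z)=\prod_{j=1}^m(z-e^{i\theta_j})$ with real $\theta_j$, and let $0<h<2$. Take $f(t)=h^{-1}\prod_j2\sin\frac{t-\theta_j}2$, so that $|f(t)|=|Q(e^{it})|/h$ and $y=2/h$. We obtain
$$\operatorname{mes}\{t\in[0,2\pi]:|Q(e^{it})|\ge h\}\ \ge\ 4\arccos\big((h/2)^{1/m}\big).$$
Equality holds exactly when $|Q(e^{it})|=h\,\big|T_m\big((2/h)^{1/m}\sin\frac{t-\tau}2\big)\big|$ for some $\tau$. This is the companion result [4, Theorem 6].

### The sharp Remez bound

The following bound was conjectured by Erdélyi. Tikhonov and Yuditskii [10] proved it using conformal maps onto comb domains, and also found the equality cases, which we do not treat here.

**Corollary.** *Let $g$ be a complex trigonometric polynomial of order at most $n$. If $|g|\le1$ on a subset of $[0,2\pi]$ of measure at least $2\pi-s$, where $0<s<2\pi$, then $|g|\le T_{2n}(\sec\frac s4)$ on $\mathbb R$.*

*Proof.* Fix $t_0$ with $|g(t_0)|>1$ and put $z_0=e^{it_0}$. Let $f=\operatorname{Re}(e^{i\theta}g)$, with $\theta$ chosen so that $f(t_0)=|g(t_0)|$. Choose a finite union of disjoint closed arcs $E\subset\{|f|\le1\}$ of total length $4\beta=2\pi-s$.

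Since $z_0$ lies on the circle and outside $E$, the number $u=\sqrt{R(z_0)}$ is positive. Therefore
$$|\varphi(z_0)|^2=\frac{u+u^{-1}-2\cos\beta}{u+u^{-1}+2\cos\beta}\ \ge\ \frac{1-\cos\beta}{1+\cos\beta}=\tan^2\frac\beta2 .$$
The proofs of $|p|\le1$ and of (4) work whenever $\deg P\le2n$, and for every $c$ with $|c|=1$. Choose $c$ so that $\ell=\lambda(z_0)$ is positive. Then $\tan^{2n}\frac\beta2\le\ell<1$, and (4) at $z_0$ gives $2\ell f(t_0)\le1+\ell^2$. Hence
$$|g(t_0)|\le\tfrac12\Big(\tan^{2n}\tfrac\beta2+\cot^{2n}\tfrac\beta2\Big)=T_{2n}\Big(\frac1{\sin\beta}\Big)=T_{2n}\Big(\sec\frac s4\Big).\qquad∎$$
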